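\documentclass{amsart}

\usepackage{amsmath,amssymb,amsthm}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\La}{\mathcal{L}}
\newcommand{\ce}{\mathrm{c}}
\newcommand{\ud}{\mathrm{d}}
\newcommand{\abs}[1]{\lvert#1\rvert}
\newcommand{\norm}[1]{\lVert#1\rVert}
\DeclareMathOperator{\sgn}{sgn}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{problem}[theorem]{Problem}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\title[The absolute value function on $\La(\ell_p,\ell_q)$]{A short proof of the commutator estimate for the absolute value function on $\La(\ell_p,\ell_q)$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $A$ and $B$ be diagonalizable operators with real spectrum on $\ell_p$ and $\ell_q$, respectively. Rozendaal, Sukochev and Tomskova proved the estimate
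\begin{align*}
\norm{f(B)S-Sf(A)}_{\La(\ell_p,\ell_q)}\leq \mathrm{const}\,\norm{BS-SA}_{\La(\ell_p,\ell_q)}
\end{align*}
for $f(t)=\abs{t}$ when $p<q$, and also on $\ell_1$ and on $\ce_0$. We give a short proof from first principles, which consists of splitting a vector at a median and applying the fundamental theorem of calculus. The constant is explicit and has the optimal order as $q\downarrow p>1$.

A second use of the splitting extends the estimate to every Lipschitz function $f$.
\end{abstract}

\maketitle

\section{Introduction}

Let $p,q\in[1,\infty]$, and let $A\in\La(\ell_p)$ and $B\in\La(\ell_q)$ be diagonalizable operators with real spectrum (see Section \ref{sec:diag}). Here and below $\ell_\infty$ stands for $\ce_0$. This note concerns the inequality
\begin{align}\label{eq:intro}
\norm{f(B)S-Sf(A)}_{\La(\ell_p,\ell_q)}\leq C K_AK_B\norm{BS-SA}_{\La(\ell_p,\ell_q)}
\end{align}
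for $S\in\La(\ell_p,\ell_q)$. The numbers $K_A$ and $K_B$ are the diagonalizability constants of $A$ and $B$, and $C$ may depend only on $p$, $q$ and the function $f:\R\to\C$.

The basic test case is $f(t)=\abs{t}$. In the operator norm on Hilbert space this function satisfies neither a commutator estimate (McIntosh \cite{McI}) nor a Lipschitz estimate (Kato \cite{Kato}). Davies \cite{Davies} showed that it does satisfy a Lipschitz estimate in the Schatten classes $\mathcal S_r$ for $1<r<\infty$. The deciding factor is the boundedness of triangular truncation; see also \cite{Kosaki, DDPS}. Potapov and Sukochev \cite{PS} later extended Davies' theorem to all Lipschitz functions.

Rozendaal, Sukochev and Tomskova \cite[Theorem 6.7]{RST} proved \eqref{eq:intro} for $f(t)=\abs{t}$ whenever
\begin{align}\label{eq:range}
p<q,\qquad p=q=1\qquad\text{or}\qquad p=q=\infty.
\end{align}
Their argument is the only one known to us. It splits the divided difference of $f$ according to the signs of the eigenvalues, and compares the pieces with a triangular truncation \cite[Proposition 5.6]{RST}. The comparison uses double operator integrals on Banach spaces, together with an integral representation for Sobolev functions of $\log(\lambda/\mu)$ \cite[Proposition 4.2 and Lemma 3.6]{RST}. The truncation is then brought into standard form by removing repeated rows and columns, as in \cite{Ben77}. Finally it is bounded by a theorem of Bennett \cite[Theorem 5.1]{Ben76}.

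In Theorem \ref{thm:abs} we prove the same statement, in the whole range \eqref{eq:range}, without using any of these results. For $p<q$ there are two steps. First, if a norming vector of a matrix is split at a median, then the two resulting diagonal blocks account for at most the fraction $2^{1/q-1/p}<1$ of the norm. The norm is therefore controlled by the remaining corners, and this bounds every Schur multiplier of the form $\sgn(\mu_k-\lambda_j)$. Second, the identity
\begin{align}\label{eq:ftc}
\abs{\mu}-\abs{\lambda}=(\mu-\lambda)\int_0^1\sgn\big(t\mu+(1-t)\lambda\big)\,\ud t\qquad(\lambda,\mu\in\R)
\end{align}
shows that the divided difference of $\abs{\,\cdot\,}$ is an average of such multipliers, with no error term to estimate. The result is \eqref{eq:intro} with $C=2/(1-2^{1/q-1/p})$. For $p=q\in\{1,\infty\}$ one just compares matrix entries.

Both ingredients have classical origins. Splitting a function into parts of equal $L^p$-mass is the idea behind the maximal inequality of Christ and Kiselev \cite{CK}, where the factor $(1-2^{1/q-1/p})^{-1}$ already occurs; see also \cite{Moricz, Tao} for arguments of this kind. Our Lemma \ref{lem:median} is a one-step version of that idea, and its consequence Lemma \ref{lem:sign} is a form of the theorems of Bennett and Christ--Kiselev. Identity \eqref{eq:ftc} is the first case of the Genocchi--Hermite formula \cite{deBoor}. What we contribute is the observation that the two together give the whole theorem.

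The method also yields more. In Remark \ref{rem:sharp} we show that the constant has the optimal order as $q\downarrow p>1$. In Theorem \ref{thm:lip} we prove \eqref{eq:intro} for every Lipschitz function $f$, which to our knowledge is new for $1<p<q<\infty$. We do not revisit the results of \cite{RST} on general Banach spaces, on operator ideals, or on exponents outside \eqref{eq:range}.

\section{Notation and terminology}

Scalars are complex, and $\La(X,Y)$ denotes the bounded operators from $X$ to $Y$, with $\La(X):=\La(X,X)$. We put $\sgn 0:=0$ and $1/\infty:=0$. For $1\le p<q\le\infty$ let
\begin{align*}
\gamma:=\frac{1}{1-2^{1/q-1/p}}\in[2,\infty).
\end{align*}

For an $n\times n$ matrix $T=(t_{kj})$, with rows indexed by $k$ and columns by $j$, the symbol $\norm{T}$ denotes its norm as an operator from $\ell_p^n$ to $\ell_q^n$. If $\lambda$ is a finite or bounded real sequence, then $D_\lambda$ is the diagonal operator with entries $\lambda_j$. For continuous $f:\R\to\C$, the operator $f(D_\lambda)$ is diagonal with entries $f(\lambda_j)$. Thus
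\begin{align}\label{eq:entries}
f(D_\mu)S-Sf(D_\lambda)=\big((f(\mu_k)-f(\lambda_j))s_{kj}\big)_{k,j}.
\end{align}

Given $\lambda,\mu\in\R^n$ and $c\in\R$, we write $P_{<c}$ and $Q_{<c}$ for the coordinate projections onto $\{j:\lambda_j<c\}$ and $\{k:\mu_k<c\}$. The subscripts $>c$, $\le c$ and $\ge c$ are used in the same way. All these projections are contractions in every $\ell_r$-norm.

\section{Preliminaries}

\subsection{Diagonalizable operators}\label{sec:diag}

As in \cite[Section 5.1]{RST}, an operator $A\in\La(\ell_p)$ is \emph{diagonalizable with real spectrum} if $A=U^{-1}D_\lambda U$ for a bounded real sequence $\lambda$ and an invertible $U\in\La(\ell_p)$. Its \emph{diagonalizability constant} $K_A$ is the infimum of $\norm{U}_{\La(\ell_p)}\norm{U^{-1}}_{\La(\ell_p)}$ over all such representations. For continuous $f$ one has $f(A)=U^{-1}f(D_\lambda)U$. By polynomial approximation, this operator does not depend on the representation.

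The following routine lemma reduces \eqref{eq:intro} to finite diagonal matrices.

\begin{lemma}\label{lem:reduce}
Let $p,q\in[1,\infty]$, let $f:\R\to\C$ be continuous, and let $C\ge0$. Suppose that
\begin{align}\label{eq:matrix}
\norm{f(D_\mu)S-Sf(D_\lambda)}\le C\norm{D_\mu S-SD_\lambda}
\end{align}
for all $n\in\N$, all $\lambda,\mu\in\R^n$ and all $n\times n$ matrices $S$. Then \eqref{eq:intro} holds for all diagonalizable $A\in\La(\ell_p)$ and $B\in\La(\ell_q)$ with real spectrum and all $S\in\La(\ell_p,\ell_q)$.
\end{lemma}

\begin{proof}
The projections onto the first $n$ coordinates are contractions that converge strongly to the identity. Hence the norm of an element of $\La(\ell_p,\ell_q)$ is the supremum of the norms of its upper left $n\times n$ submatrices. By \eqref{eq:entries}, inequality \eqref{eq:matrix} therefore extends to bounded real sequences $\lambda,\mu$ and to $S\in\La(\ell_p,\ell_q)$. Now write $A=U^{-1}D_\lambda U$ and $B=V^{-1}D_\mu V$, and apply it to $S':=VSU^{-1}$. Since
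\begin{align*}
f(B)S-Sf(A)&=V^{-1}\big(f(D_\mu)S'-S'f(D_\lambda)\big)U,\\
D_\mu S'-S'D_\lambda&=V(BS-SA)U^{-1},
\end{align*}
we obtain \eqref{eq:intro} on taking the infimum over $U$ and $V$.
\end{proof}

\subsection{Splitting at a median}

For an $n\times n$ matrix $T$, for $\lambda,\mu\in\R^n$ and for $c\in\R$, put
\begin{align*}
T_c:=T-Q_{<c}TP_{<c}-Q_{>c}TP_{>c}.
\end{align*}
So $T_c$ keeps the entry $t_{kj}$ if $\lambda_j\le c\le\mu_k$ or $\mu_k\le c\le\lambda_j$, and has zeros elsewhere.

\begin{lemma}\label{lem:median}
Let $1\le p<q\le\infty$ and $\lambda,\mu\in\R^n$. For each $n\times n$ matrix $T$ there is a $c\in\R$ such that $\norm{T}\le\gamma\norm{T_c}$.
\end{lemma}

\begin{proof}
Choose $x$ with $\norm{x}_p=1$ and $\norm{Tx}_q=\norm{T}$. Let $c$ be the smallest of the numbers $\lambda_1,\dots,\lambda_n$ for which $\norm{P_{\le c}x}_p^p\ge\frac12$. Then $P_{<c}x$ and $P_{>c}x$ both have $\ell_p$-norm at most $2^{-1/p}$. The vectors $Q_{<c}TP_{<c}x$ and $Q_{>c}TP_{>c}x$ thus have $\ell_q$-norm at most $2^{-1/p}\norm{T}$, and their supports are disjoint. Hence
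\begin{align*}
\norm{T}=\norm{Tx}_q\le\norm{T_c}+2^{1/q}\,2^{-1/p}\norm{T},
\end{align*}
which rearranges to the assertion.
\end{proof}

\section{The absolute value function on $\La(\ell_p,\ell_q)$}

We first apply Lemma \ref{lem:median} to sign multipliers, and then average.

\begin{lemma}\label{lem:sign}
Let $1\le p<q\le\infty$ and $\lambda,\mu\in\R^n$, and let $R=(r_{kj})$ be an $n\times n$ matrix. Then $T:=(\sgn(\mu_k-\lambda_j)r_{kj})_{k,j}$ satisfies $\norm{T}\le2\gamma\norm{R}$.
\end{lemma}

\begin{proof}
For every $c\in\R$, a comparison of entries gives
\begin{align*}
T_c=Q_{\ge c}RP_{\le c}-Q_{\le c}RP_{\ge c};
\end{align*}
the two terms cancel where $\lambda_j=\mu_k=c$. So $\norm{T_c}\le2\norm{R}$, and Lemma \ref{lem:median} applies.
\end{proof}

The next theorem is \cite[Theorem 6.7]{RST}, with explicit constants.

\begin{theorem}\label{thm:abs}
Let $p,q\in[1,\infty]$ satisfy \eqref{eq:range}, and let $f(t):=\abs{t}$. Put $C:=2\gamma$ if $p<q$, and $C:=1$ if $p=q$. Let $A\in\La(\ell_p)$ and $B\in\La(\ell_q)$ be diagonalizable with real spectrum. Then
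\begin{align*}
\norm{f(B)S-Sf(A)}_{\La(\ell_p,\ell_q)}\leq CK_AK_B\norm{BS-SA}_{\La(\ell_p,\ell_q)}
\end{align*}
for all $S\in\La(\ell_p,\ell_q)$.
\end{theorem}

\begin{proof}
By Lemma \ref{lem:reduce} it suffices to prove $\norm{W}\le C\norm{R}$ for the $n\times n$ matrices with entries
\begin{align*}
w_{kj}=(\abs{\mu_k}-\abs{\lambda_j})s_{kj},\qquad r_{kj}=(\mu_k-\lambda_j)s_{kj}.
\end{align*}

Let $p<q$. Identity \eqref{eq:ftc}, which is the fundamental theorem of calculus for $t\mapsto\abs{t\mu+(1-t)\lambda}$, gives
\begin{align*}
W=\int_0^1\Big(\sgn\big(t\mu_k-(t-1)\lambda_j\big)\,r_{kj}\Big)_{k,j}\,\ud t.
\end{align*}
By Lemma \ref{lem:sign}, applied with $(t-1)\lambda$ and $t\mu$ in place of $\lambda$ and $\mu$, the integrand has norm at most $2\gamma\norm{R}$ for every $t$. Hence $\norm{W}\le2\gamma\norm{R}$.

If $p=q=1$ then $\norm{W}=\max_j\sum_k\abs{w_{kj}}$, and if $p=q=\infty$ then $\norm{W}=\max_k\sum_j\abs{w_{kj}}$. In both cases $\norm{W}\le\norm{R}$, because $\abs{w_{kj}}\le\abs{r_{kj}}$.
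\end{proof}

The same proof works on $\ell_p^n$ and $\ell_q^n$ with the same constants, so it also gives the dimension-free matrix estimate \cite[Theorem 8.5]{RST}.

\begin{remark}\label{rem:sharp}
Let $1<p<q\le\infty$ and $\delta:=\frac1p-\frac1q$. By concavity $1-2^{-\delta}\ge\delta/2$, so $2\gamma\le4/\delta$. For fixed $p$ this order cannot be improved, as the customary test matrices show (compare \cite{KP, Davies}).

Let $R$ be the $n\times n$ matrix with $r_{kj}=1/(k-j)$ for $k\ne j$ and with zero diagonal. By M.~Riesz's theorem \cite{Riesz}, its norm on $\ell_p^n$ is at most a constant $H_p$ independent of $n$. Hence $\norm{R}\le H_p$. For $\tau>1$ take $\lambda_j=-\tau^j$, $\mu_k=\tau^k$ and $s_{kj}=r_{kj}/(\mu_k-\lambda_j)$. As $\tau\to\infty$, the matrix $W$ in the proof above tends to the matrix with off-diagonal entries $1/\abs{k-j}$ and zero diagonal. Each row sum of the limit is at least $\sum_{i=1}^{n-1}1/i\ge\ln n$. Testing on $(1,\dots,1)$ shows that any admissible constant $C$ satisfies $CH_p\ge n^{-\delta}\ln n$. The choice $n=\lceil e^{1/\delta}\rceil$ now yields
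\begin{align*}
C\ge\frac{1}{2eH_p\,\delta}.
\end{align*}
\end{remark}

\section{Lipschitz functions on $\La(\ell_p,\ell_q)$}

This section is not needed for Theorem \ref{thm:abs}. We show that the absolute value function controls the corners in Lemma \ref{lem:median} for any Lipschitz function. The Lipschitz constant of $f:\R\to\C$ is denoted by $\norm{f}_{\mathrm{Lip}}$.

\begin{theorem}\label{thm:lip}
Let $p,q\in[1,\infty]$ satisfy \eqref{eq:range}, and let $f:\R\to\C$ be Lipschitz. Put $C:=6\gamma^2$ if $p<q$, and $C:=1$ if $p=q$. Let $A\in\La(\ell_p)$ and $B\in\La(\ell_q)$ be diagonalizable with real spectrum. Then
\begin{align*}
\norm{f(B)S-Sf(A)}_{\La(\ell_p,\ell_q)}\leq CK_AK_B\norm{f}_{\mathrm{Lip}}\norm{BS-SA}_{\La(\ell_p,\ell_q)}
\end{align*}
for all $S\in\La(\ell_p,\ell_q)$.
\end{theorem}

\begin{proof}
We may assume that $\norm{f}_{\mathrm{Lip}}\le1$. By Lemma \ref{lem:reduce} it suffices to prove $\norm{T}\le C\norm{R}$ for the $n\times n$ matrices
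\begin{align*}
T:=f(D_\mu)S-Sf(D_\lambda),\qquad R:=D_\mu S-SD_\lambda.
\end{align*}
For $p=q$ this follows as before from $\abs{t_{kj}}\le\abs{r_{kj}}$.

Let $p<q$, and let $c$ be the number that Lemma \ref{lem:median} provides for $T$. Replacing $\lambda_j$, $\mu_k$ and $f$ by $\lambda_j-c$, $\mu_k-c$ and $f(\cdot+c)-f(c)$ changes neither $T$ nor $R$. So we may assume that $c=0$ and $f(0)=0$. Then
\begin{align*}
f(\lambda_j)=g_j\lambda_j,\qquad f(\mu_k)=h_k\mu_k\qquad\text{with }\abs{g_j},\abs{h_k}\le1.
\end{align*}
Let $G$ and $H$ be the diagonal matrices with entries $g_j$ and $h_k$. Let $W$ be the matrix with entries $w_{kj}=(\abs{\mu_k}-\abs{\lambda_j})s_{kj}$. The proof of Theorem \ref{thm:abs} gives $\norm{W}\le2\gamma\norm{R}$.

If $\lambda_j\le0\le\mu_k$, then $2\mu_ks_{kj}=w_{kj}+r_{kj}$ and $2\lambda_js_{kj}=w_{kj}-r_{kj}$. Therefore
\begin{align*}
Q_{\ge0}TP_{\le0}=\tfrac12\,Q_{\ge0}\big(H(W+R)-(W-R)G\big)P_{\le0},
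\end{align*}
and this matrix has norm at most $\norm{W}+\norm{R}$. If $\mu_k\le0\le\lambda_j$, the same identities hold with $-W$ in place of $W$, so $Q_{\le0}TP_{\ge0}$ obeys the same bound. Since $t_{kj}=0$ when $\lambda_j=\mu_k=0$, the matrix $T_0$ is the sum of these two corners. We conclude that
\begin{equation*}
\norm{T}\le\gamma\norm{T_0}\le2\gamma(2\gamma+1)\norm{R}\le6\gamma^2\norm{R}.\qedhere
\end{equation*}
\end{proof}

Conversely, taking $A$ and $B$ to be real multiples of the identity shows that \eqref{eq:intro} forces $f$ to be Lipschitz. In the range \eqref{eq:range}, the functions satisfying \eqref{eq:intro} are thus exactly the Lipschitz functions.

\begin{problem}
Can $\gamma^2$ in Theorem \ref{thm:lip} be replaced by a constant multiple of $\gamma$? By Remark \ref{rem:sharp}, this would be the optimal order as $q\downarrow p>1$.
\end{problem}

\end{document}
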